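\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^1}
\newcommand{\de}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Renormalized energy and chirality selection]{The antiferromagnetic XY model on the triangular lattice: renormalized energy and chirality selection by vortices}
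\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\Gamma$-convergence, Frustrated lattice systems, Vortices, Renormalized energy.}
\subjclass[2020]{49J45, 82B20, 82D40, 35Q56.}

\begin{abstract}
We compute the energy of vortices in the antiferromagnetic XY model on the triangular lattice of spacing $\e$, up to a vanishing error per vortex. The expansion holds for any number $N$ of vortices whose separation is much larger than $\e N$. Besides a core energy and a renormalized energy, it contains a cubic term that couples the vortices to the chirality. For fixed $N$ it gives the first-order $\Gamma$-limit. For evenly spread vortices it covers $N\ll\e^{-2/3}$, and we show that at this threshold the vortices begin to force chirality transitions. We also identify the leading-order $\Gamma$-limit at every scaling between the vortex scaling and the volume scaling.
\end{abstract}

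\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an antiferromagnet, neighboring spins prefer to point in opposite directions. On the triangular lattice this is impossible on all three sides of a plaquette, and planar spins settle for mutual angles of $120^\circ$. This pattern can be rotated, and its handedness can be reversed. The antiferromagnetic XY model therefore has two kinds of defects: vortices, and walls between regions of opposite handedness \cite{LJNL,MS}. This paper concerns the energy of the vortices, and their effect on the walls, as the lattice spacing vanishes.

We identify $\R^2$ with $\mathbb{C}$ and set $\hat e_1=1$, $\hat e_2=e^{i\pi/3}$, and $\L_\e=\e(\Z\hat e_1+\Z\hat e_2)$. Throughout, $\Omega\subset\R^2$ is a bounded, simply connected domain with smooth boundary. Given a spin field $u\colon\L_\e\to\S^1$ and a closed lattice triangle $T$ with vertices $x,x',x''$, we set
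\[
F_\e(u,T):=|u(x)+u(x')+u(x'')|^2,\qquad F_\e(u,A):=\sum_{T\subset A}F_\e(u,T),\qquad F_\e(u):=F_\e(u,\Omega).
\]
The energy $E_\e$ of \cite{BCKO} is $\e^2F_\e$. Up to rotations there are two ground states, $\omega$ and $\omega^{-1}$, where
\[
\omega\big(\e(z_1\hat e_1+z_2\hat e_2)\big):=e^{2\pi i(z_1-z_2)/3}.
\]
Ordering the vertices of $T$ so that $\omega$ takes the values $1,e^{2\pi i/3},e^{4\pi i/3}$, we define the \emph{chirality}
\[
\chi(u,T):=\tfrac{2}{3\sqrt3}\big(u(x)\times u(x')+u(x')\times u(x'')+u(x'')\times u(x)\big)\in[-1,1],
\]
and regard $\chi(u)$ as a piecewise constant function. Then $\chi(\omega^{\pm1})\equiv\pm1$.

Bach, Cicalese, Kreutz, and Orlando analyzed two scalings of this energy. In \cite{BCKOs} they proved that $\e F_\e$ $\Gamma$-converges to an anisotropic perimeter $\int_{J_\chi}\varphi(\nu_\chi)\dH$ of the chirality phases (see \cite{BG} for layered lattices). In \cite[Theorem~1.1]{BCKO} they treated the regime $F_\e\le C|\log\e|$. There the chirality tends to a constant, say $1$, the discrete vorticity of $\omega^{-1}u$ tends to a finite sum $\mu$ of Dirac masses with integer weights, and
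\begin{equation}\label{eq:old}
\frac{F_\e}{|\log\e|}\ \xrightarrow{\ \Gamma\ }\ 2\sqrt3\pi|\mu|(\Omega).
\end{equation}
This gives the energy of boundedly many vortices up to $o(|\log\e|)$, and does not see their positions.

More is known in the absence of frustration. The next term is the renormalized energy of Bethuel, Brezis, and H\'elein \cite{BBH}. It was obtained as a first-order $\Gamma$-limit in \cite{AP} for the Ginzburg--Landau functional and in \cite{ADGP,DL} for ferromagnetic lattice models. Quantitative Ginzburg--Landau versions for many vortices are due to Jerrard and Spirn \cite{JSp}; see also \cite{KS}. Leading-order limits with a diverging number of vortices are found in \cite{JS,SS,ACP}. None of these results applies directly to $F_\e$, which does not control the ferromagnetic energy of $\omega^{-1}u$.

We reduce the error in \eqref{eq:old} to $o(1)$ per vortex, and at the same time we allow the number of vortices to diverge. A \emph{configuration} is a measure $\mu=\sum_{h=1}^Nd_h\delta_{x_h}$ with $N\ge1$, $d_h=\pm1$, and distinct $x_h\in\Omega$. Its \emph{separation} is
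\[
\rho(\mu):=\tfrac14\min\Big\{\min_{h\ne k}|x_h-x_k|,\ \min_h\dist(x_h,\de\Omega)\Big\}.
\]
Let $\Phi_\mu$ solve $\Delta\Phi_\mu=2\pi\mu$ in $\Omega$ and $\Phi_\mu=0$ on $\de\Omega$. Set $j_\mu:=\nabla^\perp\Phi_\mu=(-\de_2\Phi_\mu,\de_1\Phi_\mu)$ and $H_h:=\Phi_\mu-d_h\log|\cdot-x_h|$. With the cubic form $Q(p):=p_1^3-3p_1p_2^2$ we define
\[
W(\mu):=-2\sqrt3\pi\sum_{h=1}^Nd_hH_h(x_h),\qquad \Lambda(\mu):=\frac12\,\mathrm{p.v.}\!\int_\Omega Q(j_\mu)\dx,
\]
and, for $\sigma=\pm1$,
\begin{equation}\label{eq:E}
\E_\e^\sigma(\mu):=N\big(2\sqrt3\pi|\log\e|+\gamma\big)+W(\mu)+\sigma\e\Lambda(\mu).
\end{equation}
Here $W$ is the renormalized energy, and the core energy $\gamma$ is the universal constant of Lemma~\ref{lem:gamma}.

In Section~\ref{sec:prelim} we associate to every spin field a vorticity measure $\mu(u)$ and a prevailing sign $\sigma(u)=\pm1$ of its chirality. In the regime of \cite{BCKO}, $\mu(u)$ is equivalent to the vorticity used there (Remark~\ref{rem:old}). We write $\|\cdot\|_\Omega$ for the flat norm. Our main result is the following.

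\begin{theorem}\label{thm:main}
Let $\mu_\e$ be configurations of $N_\e$ vortices whose separations $\rho_\e$ satisfy
\begin{equation}\label{eq:hyp}
\e N_\e/\rho_\e\to0 .
\end{equation}
\begin{enumerate}[label=\roman*)]
\item {\em (Lower bound)} If $\|\mu(u_\e)-\mu_\e\|_\Omega=o(\rho_\e)$, then
\[
F_\e(u_\e)\ge\E_\e^{\sigma(u_\e)}(\mu_\e)-o(N_\e).
\]
\item {\em (Upper bound)} For each $\sigma=\pm1$ there are $u_\e$ with $\sigma(u_\e)=\sigma$, $\|\mu(u_\e)-\mu_\e\|_\Omega=o(\rho_\e)$, and
\[
F_\e(u_\e)=\E_\e^{\sigma}(\mu_\e)+o(N_\e).
\]
\end{enumerate}
\end{theorem}

Nothing is assumed about the energy or the chirality of $u_\e$. Condition \eqref{eq:hyp} cannot be weakened. Indeed, $\mu(u)$ is carried by barycenters of triangles, so $\|\mu(u)-\mu_\e\|_\Omega\ge N_\e\min\{\e/2,\rho_\e\}$ when $\mu_\e$ is supported in $\L_\e$. For a fixed configuration we obtain the next order in \eqref{eq:old}.

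\begin{corollary}\label{cor:first}
Let $M\ge1$ be an integer and $F^M_\e:=F_\e-2\sqrt3\pi M|\log\e|$.
\begin{enumerate}[label=\roman*)]
\item {\em (Compactness)} If $F^M_\e(u_\e)\le C$, then along a subsequence $\|\mu(u_\e)-\mu\|_\Omega\to0$, where $\mu$ is a sum of Dirac masses with integer weights and $|\mu|(\Omega)\le M$. If $|\mu|(\Omega)=M$, then $\mu$ is a configuration.
\item {\em ($\liminf$ inequality)} If $\mu$ is a configuration of $M$ vortices and $\|\mu(u_\e)-\mu\|_\Omega\to0$, then $\liminf_\e F^M_\e(u_\e)\ge W(\mu)+M\gamma$.
\item {\em ($\limsup$ inequality)} For every such $\mu$ and $\sigma=\pm1$ there are $u_\e$ with $\|\mu(u_\e)-\mu\|_\Omega\to0$, $\chi(u_\e)\to\sigma$ in $L^1(\Omega)$, and $F^M_\e(u_\e)\to W(\mu)+M\gamma$.
\end{enumerate}
\end{corollary}

The last term in \eqref{eq:E} has no ferromagnetic counterpart: through it, the vortices select a chirality. To describe its effect, we call configurations $\mu_\e$ \emph{evenly spread with density $m$} if
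\begin{equation}\label{eq:even}
N_\e\to\infty,\qquad \e N_\e\to0,\qquad \rho(\mu_\e)\ge cN_\e^{-1/2},\qquad \mu_\e/N_\e\wsto m,
\end{equation}
for some $c>0$. In this case $m\in L^\infty(\Omega)$, and \eqref{eq:hyp} means $N_\e\ll\e^{-2/3}$. This includes energies far above the cost $1/\e$ of a wall. The next theorem describes what happens at and beyond the threshold.

For $\chi\in L^\infty(\Omega;[-1,1])$ and $0<\beta<\infty$, let $P_\beta(\chi):=\beta\int_{J_\chi}\varphi(\nu_\chi)\dH$ if $\chi\in BV(\Omega;\{-1,1\})$, and $P_\beta(\chi):=\infty$ otherwise. Let $P_0:=0$, and let $P_\infty$ be $0$ on the two constants $\pm1$ and $\infty$ elsewhere.

\begin{theorem}\label{thm:walls}
Assume \eqref{eq:even}, let $\kappa_\e:=\e^{-1}+\e N_\e^3$, and suppose that $(\e\kappa_\e)^{-1}\to\beta\in[0,1]$. Call $(u_\e)$ admissible if $\|\mu(u_\e)-\mu_\e\|_\Omega=o(\kappa_\e/N_\e)$, and set
\[
\mathcal G_\e(u):=\frac{F_\e(u)-W(\mu_\e)}{\kappa_\e},\qquad \mathcal G(\chi):=P_\beta(\chi)+\frac{1-\beta}2\int_\Omega\chi\,Q(j_m)\dx .
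\]
\begin{enumerate}[label=\roman*)]
\item {\em (Compactness)} If $\beta>0$, $(u_\e)$ is admissible, and $\mathcal G_\e(u_\e)\le C$, then a subsequence of $\chi(u_\e)$ converges in $L^1(\Omega)$.
\item {\em ($\liminf$ inequality)} If $(u_\e)$ is admissible and $\chi(u_\e)\wsto\chi$, then $\liminf_\e\mathcal G_\e(u_\e)\ge\mathcal G(\chi)$.
\item {\em ($\limsup$ inequality)} If $\mathcal G(\chi)<\infty$, there is an admissible $(u_\e)$ with $\chi(u_\e)\wsto\chi$ and $\limsup_\e\mathcal G_\e(u_\e)\le\mathcal G(\chi)$.
\end{enumerate}
\end{theorem}

For every $m\neq0$ the minimizers of $\mathcal G$ are nonconstant when $\beta$ is small (Remark~\ref{rem:sign}). Thus vortices force chirality transitions once their number exceeds a large multiple of $\e^{-2/3}$.

Finally, we extend \eqref{eq:old} to all scalings $|\log\e|\ll F_\e\ll\e^{-2}$, with no constraint on the vortices. These include the scaling $1/\e$, where vortices and walls contribute at the same order. We equip $H^1_0(\Omega)$ with the norm $\|\nabla\psi\|_{L^2}$ and $H^{-1}(\Omega)$ with the dual norm.

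\begin{theorem}\label{thm:all}
Let $N_\e\to\infty$, $\e N_\e\to0$, and $\kappa_\e:=N_\e|\log\e|+N_\e^2$. Suppose that $N_\e|\log\e|/\kappa_\e\to\theta\in[0,1]$ and $(\e\kappa_\e)^{-1}\to\beta\in[0,\infty]$. For $\mu\in\mathcal D'(\Omega)$ set
\[
\mathcal F(\mu,\chi):=2\sqrt3\pi\theta\,|\mu|(\Omega)+4\sqrt3\pi^2(1-\theta)\|\mu\|^2_{H^{-1}}+P_\beta(\chi)\in[0,\infty],
\]
where a term with zero coefficient is omitted.
\begin{enumerate}[label=\roman*)]
\item {\em (Compactness)} If $F_\e(u_\e)\le C\kappa_\e$, then along a subsequence
\begin{equation}\label{eq:conv}
\mu(u_\e)/N_\e\to\mu\ \text{ in }\mathcal D'(\Omega),\qquad\chi(u_\e)\wsto\chi\ \text{ in }L^\infty(\Omega).
\end{equation}
The first convergence holds in the flat norm if $\theta>0$, and the second in $L^1(\Omega)$ if $\beta>0$.
\item {\em ($\liminf$ inequality)} If \eqref{eq:conv} holds, then $\liminf_\e F_\e(u_\e)/\kappa_\e\ge\mathcal F(\mu,\chi)$.
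\item {\em ($\limsup$ inequality)} If $\mathcal F(\mu,\chi)<\infty$, there are $u_\e$ with $\|\mu(u_\e)/N_\e-\mu\|_\Omega\to0$, $\chi(u_\e)\wsto\chi$, and $\limsup_\e F_\e(u_\e)/\kappa_\e\le\mathcal F(\mu,\chi)$.
\end{enumerate}
\end{theorem}

Let us outline the proofs. We modify the auxiliary field of \cite{BCKO} by dividing $u$ by the ground state of the \emph{local} chirality. The new field has defects only where there is energy. Away from the defects the energy density is $\sqrt3|j|^2\pm\frac\e2Q(j)$ up to quartic terms, where $j$ is the current. We bound it from below by an affine function of $j$, chosen according to a truncation of $j_\mu$. The integral of the linear part depends only on the vorticity. Comparisons with the canonical current are standard in Ginzburg--Landau theory \cite{JSp}. Here the point is that, under \eqref{eq:hyp}, the errors due to defects and to islands of the minority chirality are smaller than the energy these carry.

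Near each vortex we use the ball construction of Sandier and Jerrard \cite{San,Jer} and a gluing argument in an annulus modeled on \cite{AP,ADGP}. To treat walls we factor $u$ into a vortex part and a wall part, in the spirit of \cite{LM}, and show that the energy splits up to the cubic coupling. Like $\varphi$ in \cite{BCKOs}, the constant $\gamma$ is given by an asymptotic formula, and we do not compute its value.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection*{Basic notation}
The constants $C$ depend at most on $\Omega$ and on the constants in the hypotheses. Further dependence is shown by a subscript. We always take $\e$ small relative to $\Omega$. We set $A_{r,R}(x):=B_R(x)\sm\overline B_r(x)$ and omit the center when it is $0$. We fix a smooth $\zeta\colon\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$, and put
\begin{gather*}
\Omega_\e:=\{x\in\Omega:\dist(x,\de\Omega)>3\e\},\qquad S_\e:=\{x\in\Omega:\dist(x,\de\Omega)\le8\e\},\\
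\zeta_\e(x):=\zeta\big(\dist(x,\R^2\sm\Omega)/(4\e)\big).
\end{gather*}
For $U$ open and bounded, the flat norm $\|\mu\|_U$ is the supremum of $\langle\mu,\psi\rangle$ over $1$-Lipschitz functions $\psi$ vanishing outside $U$. It is superadditive on disjoint open sets. For measures of bounded mass, flat convergence is the same as weak* convergence.

\subsection*{The energy density}
Let $e_\e(u)$, or simply $e_\e$, be the function equal to $F_\e(u,T)/|T|$ on $T$, where $|T|=\sqrt3\e^2/4$. The sides of a triangle, oriented by the order of its vertices, are the vectors $\e a_k$ with $a_k=e^{2\pi ik/3}$. Hence, if $u=\omega^se^{i\phi}$ at the vertices of $T$, with $s=\pm1$ and $\phi$ affine, then
\begin{equation}\label{eq:f}
F_\e(u,T)=f_s(\e\nabla\phi),\qquad f_s(p):=\sum_{k=1}^3\big(1-\cos(p\cdot a_k)-\sqrt3\,s\sin(p\cdot a_k)\big).
\end{equation}
Since $\sum_k p\cdot a_k=0$, $\sum_k(p\cdot a_k)^2=\frac32|p|^2$, and $\sum_k(p\cdot a_k)^3=\frac34Q(p)$, we have
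\begin{equation}\label{eq:taylor}
\tfrac4{\sqrt3}f_s(p)=\sqrt3|p|^2+\tfrac s2Q(p)+O(|p|^4).
\end{equation}
Suppose instead that $\phi\in C^2(T)$, with $|\nabla\phi|\le M_1\le C/\e$ and $|\nabla^2\phi|\le M_2$. The gradient of its affine interpolation is bounded by $CM_1$ and is within $C\e M_2$ of $\nabla\phi$. Therefore
\begin{equation}\label{eq:sample}
\big|e_\e-\sqrt3|\nabla\phi|^2-\tfrac{s\e}2Q(\nabla\phi)\big|\le C(\e^2M_1^4+\e M_1M_2)\quad\text{on }T.
\end{equation}
Let $\osc_Tv$ be the diameter of the set of values of $v$ at the vertices of $T$. For the complex product of two spin fields, the triangle inequality gives
\begin{equation}\label{eq:product}
\big|F_\e(uv,T)^{1/2}-F_\e(u,T)^{1/2}\big|+|\chi(uv,T)-\chi(u,T)|\le C\osc_Tv.
\end{equation}

\subsection*{Excited and regular triangles}
Set $s(T):=1$ if $\chi(u,T)\ge0$ and $s(T):=-1$ otherwise. We also regard $s$ as a piecewise constant function. Let $c_0$ be a small universal constant. The energy of $T$ vanishes only on rotations of $\omega^{\pm1}$. By compactness there is thus $\delta_0>0$ such that, whenever $F_\e(u,T)\le\delta_0$, we have $u=\omega^{s(T)}e^{i\phi}$ at the vertices, with $\phi$ affine and $\e|\nabla\phi|\le c_0$. By \eqref{eq:taylor}, $e_\e$ is then comparable to $|\nabla\phi|^2$ on $T$.

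We call $T$ \emph{excited} if $F_\e(u,T)>\delta_0$. Two non-excited triangles with a common side have the same sign, because the spins on that side determine it. Let $T^*$ be the union of the $13$ triangles that meet $T$. We call $T$ \emph{regular} if none of them is excited; then $s$ is constant on $T^*$. We write $G$ for the union of the regular triangles and $n(u)$ for the number of excited triangles contained in $\Omega$. At most $13n(u)$ irregular triangles meet $\Omega_\e$, and
\begin{equation}\label{eq:count}
F_\e(u)\ge\int_{G\cap\Omega_\e}e_\e\dx+\delta_0\,n(u).
\end{equation}

We set $\sigma(u):=1$ if $s=1$ on at least half of $\Omega_\e$, and $\sigma(u):=-1$ otherwise. The jump set of $s$ in $\Omega_\e$ has length at most $3\e n(u)$, and the relative isoperimetric inequality holds in $\Omega_\e$ uniformly in $\e$. Moreover, $|\chi(u,T)-s(T)|\le CF_\e(u,T)$, since $\chi$ is a smooth function of the spins with extreme values $\pm1$. Hence
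\begin{equation}\label{eq:iso}
|\{s\ne\sigma(u)\}\cap\Omega_\e|^{1/2}\le C\e\,n(u),\qquad\|\chi(u)-s\|_{L^1(\Omega)}\le C\big(\e+\e^2F_\e(u)\big).
\end{equation}

\subsection*{Auxiliary spin field and vorticity}
For $x\in\L_\e$ let $T_x$ be the triangle with vertices $x$, $x+\e\hat e_1$, $x+\e\hat e_2$. We define
\[
w(x):=\omega(x)^{-s(T_x)}u(x)
\]
and interpolate $w$ as in \cite[Remark~3.2]{BCKO}. On each edge, $\tilde w$ follows a shortest arc of $\S^1$ at constant speed, with a fixed rule for antipodal values. Let $\mu_w(T)\in\{-1,0,1\}$ be the degree of $\tilde w$ on $\de T$. If it is zero, we extend $\tilde w$ to $T$ with an affine phase. Otherwise we extend it $0$-homogeneously about the barycenter $b(T)$. The \emph{current} $j=j(u):=\tilde w\times\nabla\tilde w$ satisfies
\begin{equation}\label{eq:curl}
\curl j=2\pi\mu_w,\quad\text{where }\mu_w:=\sum_T\mu_w(T)\delta_{b(T)},\qquad\text{and}\qquad\int_T|j|\dx\le C\e.
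\end{equation}
We define $\mu(u)$ as the restriction of $\mu_w$ to $\Omega_\e$. On a regular triangle, $\mu_w(T)=0$, the current is constant, $\e|j|\le c_0$, and $F_\e(u,T)=f_{s(T)}(\e j)$.

\begin{remark}\label{rem:flat}
Suppose that a signed sum of at most three currents vanishes on all but $k$ of the triangles meeting $\Omega_\e$. Then the corresponding sum of vorticities, restricted to $\Omega_\e$, has flat norm at most $C\e k$ in $\Omega$. To see this, split a test function into its truncation at the levels $\pm3\e$ and a remainder. The remainder vanishes outside $\Omega_\e$, and we apply \eqref{eq:curl} to it.
\end{remark}

\begin{remark}\label{rem:old}
Let $\sigma(u)=1$, $v=\omega^{-1}u$, and $\Omega'\subset\subset\Omega$. By \eqref{eq:iso}, $w=v$ at the vertices of all but $Cn(u)^2$ triangles meeting $\Omega'$. Hence $\|\mu(u)-\mu_v\|_{\Omega'}\le C\e F_\e(u)^2$, which tends to $0$ in the regime of \cite{BCKO}.
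\end{remark}

\subsection*{A lower bound by duality}
\begin{lemma}\label{lem:dual}
On a regular triangle, for every $\xi\in\R^2$ with $\e|\xi|\le c_0$,
\begin{equation}\label{eq:point}
e_\e\ge\sqrt3\big(2j\cdot\xi-|\xi|^2\big)+|j-\xi|^2+\tfrac{s\e}2Q(\xi)-C\e^2|\xi|^4 .
\end{equation}
Moreover, if $\Psi$ is Lipschitz, vanishes outside $\Omega_\e$, and $\xi=\nabla^\perp\Psi$ satisfies $\e\|\xi\|_\infty\le c_0$, then
\begin{equation}\label{eq:dual}
\begin{split}
\int_{G\cap\{\xi\ne0\}}e_\e\dx\ge{}&-\sqrt3\Big(4\pi\langle\mu(u),\Psi\rangle+\int|\xi|^2\dx\Big)+\frac\e2\int sQ(\xi)\dx\\
&-C\e^2\int|\xi|^4\dx-C\e\|\xi\|_\infty\,n(u).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\e j$, $q=\e\xi$, and $y=|p-q|\le2c_0$. Then $|p|^2=2p\cdot q-|q|^2+y^2$. If $c_0$ is small, Young's inequality gives
\[
\tfrac12|Q(p)-Q(q)|+C|p|^4\le C\big(|q|^2y+y^3+y^4+|q|^4\big)\le\tfrac12y^2+C|q|^4 .
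\]
Since $\sqrt3-\frac12>1$, \eqref{eq:point} follows from \eqref{eq:taylor}. We now drop $|j-\xi|^2$ and integrate. By \eqref{eq:curl}, the integral of the right-hand side over an irregular triangle is at most $C\e\|\xi\|_\infty$ in absolute value, and $\int j\cdot\xi\dx=-2\pi\langle\mu(u),\Psi\rangle$. This proves \eqref{eq:dual}.
\end{proof}

\subsection*{Chirality transitions}
The following result is needed only for Theorems~\ref{thm:walls} and~\ref{thm:all}. Let $\Sigma^\nu_L$ be the open square of side $L$ centered at $0$ with two sides orthogonal to $\nu$.

\begin{theorem}[\cite{BCKOs}]\label{thm:surface}
The limit
\[
\varphi(\nu):=\lim_{L\to\infty}\tfrac1L\min\big\{F_1(u,\Sigma_L^\nu):u(x)=\omega(x)^{\pm1}\text{ if }\dist(x,\de\Sigma^\nu_L)\le3,\ \pm x\cdot\nu\ge3\big\}
\]
exists and is continuous in $\nu\in\S^1$. Let $U$ be a bounded Lipschitz domain. If $\e F_\e(u_\e,U)\le C$, then a subsequence of $\chi(u_\e)$ converges in $L^1(U)$ to some $\chi\in BV(U;\{-1,1\})$, and along it
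\[
\liminf_{\e\to0}\e F_\e(u_\e,U)\ge\int_{J_\chi\cap U}\varphi(\nu_\chi)\dH .
\]
\end{theorem}

\section{Ball construction}

We recall the growth procedure of \cite{San,Jer}; see also \cite[Chapter~4]{SS} and \cite[Lemma~5.1]{BCKO}. Starting from at most $n$ closed balls of radius $r_0$, it produces families $\B(t)$, $t\ge1$, of disjoint closed balls. Their unions increase with $t$ and cover the initial balls. Each ball of $\B(t)$ contains an initial ball and has radius at least $tr_0$, and the radii add up to at most $ntr_0$. Between finitely many merging times, the centers are fixed and the radii are proportional to $t$.

\begin{lemma}\label{lem:balls}
Let $U$ be open and bounded, and suppose that at most $n$ excited triangles lie in its open $3\e$-neighborhood. Start the procedure from the balls of radius $2\e$ about their barycenters. Then, for $t\ge1$ and $B\in\B(t)$ with $B\subset U$,
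\begin{equation}\label{eq:balls}
\int_{G\cap B}e_\e\dx\ge2\sqrt3\pi|\mu_w(B)|(\log t-C).
\end{equation}
Moreover, let $\tilde\mu:=\sum\mu_w(B)\delta_{x_B}$, where the sum runs over these balls and $x_B$ is the center of $B$. Then $|\int_U\psi\,\mathrm d(\mu_w-\tilde\mu)|\le C_1\e n^2t$ for every $1$-Lipschitz $\psi$ with $|\psi|\le3\e$ on $\de U$.
\end{lemma}

\begin{proof}
The interiors of the initial balls cover all irregular triangles that meet $U$. Let $t'\le t$, and let $B'\in\B(t')$ be contained in $B$, with radius $r$ and $d:=\mu_w(B')\neq0$. Then $\de B'$ meets only regular triangles, and the circulation of $j$ along it is $2\pi d$. We apply \eqref{eq:point} with $\xi$ tangent to $\de B'$, of length $1/r$, and oriented according to the sign of $d$. This gives
\[
\int_{\de B'}e_\e\dH\ge\frac{2\sqrt3\pi(2|d|-1)}r-\frac{C\e}{r^2}\ge\frac{2\sqrt3\pi|d|}{r}\Big(1-\frac{C\e}r\Big).
\]
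The final bound also holds if $d=0$, or if $r<\e/c_0$, since it is then nonpositive for $C$ large. We have $r\ge2\e t'$, $\mathrm dr/r=\mathrm dt'/t'$, and $\sum_{B'\subset B}|\mu_w(B')|\ge|\mu_w(B)|$. The annuli swept by the circles are disjoint. So the left-hand side of \eqref{eq:balls} is at least $2\sqrt3\pi|\mu_w(B)|\int_1^t(1-C/t')_+\,\mathrm dt'/t'$, which proves \eqref{eq:balls}.

Finally, $|\mu_w|(U)\le13n$, and in $U$ the measure $\mu_w$ is carried by the balls. On each ball, $\psi$ oscillates by at most $4\e nt$. On a ball that meets $\de U$ we have $|\psi|\le3\e+4\e nt$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $d\in\Z$ and $\|\mu_w-d\delta_{x_0}\|_{B_r(x_0)}\le r/8$, and let $n$ be the number of excited triangles in $B_r(x_0)$. Then
\begin{align}
\int_{G\cap B_{r/2}(x_0)}e_\e\dx&\ge2\sqrt3\pi|d|\Big(\log\frac r\e-C\log(2+n)\Big),\label{eq:rough1}\\
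F_\e(u,B_r(x_0))&\ge2\sqrt3\pi|d|\log\frac r\e+\frac{\delta_0}2n-C_d.\label{eq:rough2}
\end{align}
\end{lemma}

\begin{proof}
Both claims are trivial if $r<6\e$. Let $t:=r/(8C_1\e(1+n)^2)$. If $t<1$, then \eqref{eq:rough1} is trivial. Otherwise Lemma~\ref{lem:balls} in $U=B_{r/2}(x_0)$ gives $\|\tilde\mu-d\delta_{x_0}\|_U\le r/4$. Testing with $(r/2-|x-x_0|)_+$, we find $|\tilde\mu|(U)\ge|d|-\frac12$, hence $|\tilde\mu|(U)\ge|d|$. Summing \eqref{eq:balls} yields \eqref{eq:rough1}. The excited triangles contribute a further $\delta_0n$, and \eqref{eq:rough2} follows.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $1\le N_\e\le C|\log\e|$ and $F_\e(u_\e)\le CN_\e|\log\e|$. Along a subsequence, $\mu(u_\e)/N_\e$ converges in $\|\cdot\|_\Omega$ to a finite measure $\mu$, and there are sets $Z_\e\subset\Omega_\e$ with $|Z_\e|\to0$ and
\[
\liminf_{\e\to0}\frac1{N_\e|\log\e|}\int_{Z_\e}e_\e\dx\ge2\sqrt3\pi|\mu|(\Omega).
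\]
If $N_\e\equiv1$, then $\mu$ is a finite sum of Dirac masses with integer weights.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:balls} with $U=\Omega_\e$, $n=n(u_\e)\le C|\log\e|^2$, and $t=\e^{-1}|\log\e|^{-5}$. Let $Z_\e$ be the union of the balls contained in $\Omega_\e$. Then $|Z_\e|\to0$, $\|\mu(u_\e)-\tilde\mu_\e\|_\Omega\le C/|\log\e|$, and $\int_{Z_\e}e_\e\dx\ge(2\sqrt3\pi-o(1))|\log\e|\,|\tilde\mu_\e|(\Omega)$. Thus $\tilde\mu_\e/N_\e$ has bounded mass, and we take a weak* limit.
\end{proof}

\section{The core energy}

For $R>2$ we define
\[
I(R):=\min\big\{F_1(u,B_R):u(x)=\omega(x)\,x/|x|\text{ for }|x|\ge R-1\big\}.
\]
The energy is invariant under conjugation of the spins, and under the reflection $x\mapsto\bar x$, which preserves $\omega$. Hence $I(R)$ is unchanged if the boundary datum is replaced by any rotation of $\omega^\sigma(x/|x|)^d$ with $\sigma,d\in\{-1,1\}$.

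\begin{lemma}\label{lem:gamma}
The limit $\gamma:=\lim_{R\to\infty}\big(I(R)-2\sqrt3\pi\log R\big)$ exists and is finite.
\end{lemma}

\begin{proof}
Let $R$ be large and let $u$ be a minimizer for $I(R)$. On the triangles not contained in $B_R$, \eqref{eq:sample} gives $e_1=\sqrt3|x|^{-2}+O(|x|^{-3})$. So, for $R'>R$,
\begin{equation}\label{eq:mono}
I(R')\le F_1(u,B_{R'})\le I(R)+2\sqrt3\pi\log(R'/R)+C/R,
\end{equation}
and the limit exists in $[-\infty,\infty)$.

The total vorticity of $u$ is $1$, and its $n\ge1$ excited triangles lie in $B_R$. If $t:=R/(2n)\ge1$, we apply Lemma~\ref{lem:balls} in $U=B_{3R}$. All balls of $\B(t)$ lie in $U$, so $\int_{G\cap U}e_1\dx\ge2\sqrt3\pi\log(R/n)-C$. This also holds if $t<1$. Adding $\delta_0n$, we get $F_1(u,B_{3R+1})\ge2\sqrt3\pi\log R-C$. By \eqref{eq:mono}, $\gamma>-\infty$.
\end{proof}

\begin{proposition}\label{prop:core}
For every $\eta>0$ there is $\delta\in(0,\frac18)$ with the following property. If $d=\pm1$, $\e\le\delta r$, and $\|\mu_w-d\delta_{x_0}\|_{B_r(x_0)}\le\delta r$, then
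\[
F_\e(u,B_r(x_0))\ge2\sqrt3\pi\log\frac r\e+\gamma-\eta .
\]
\end{proposition}

\begin{proof}
Suppose not. Every point is within $\e$ of the sublattice $\{\omega=1\}$. We translate by a vector of this sublattice, shrink the ball by $\e$, and rescale. This gives a sequence $\e\to0$, a fixed $d$, and spin fields $u=u_\e$ with
\begin{equation}\label{eq:contra}
\|\mu_w-d\delta_0\|_{B_1}\to0,\qquad F_\e(u,B_1)\le2\sqrt3\pi|\log\e|+\gamma-\eta/2 .
\end{equation}

\underline{Step 1}. (Choice of an annulus) By \eqref{eq:rough2}, the number of excited triangles in $B_1$ is bounded. Along a subsequence, their distances from $0$ converge to the points of a finite set $Z\subset[0,1]$. Let $[a,b]\subset(0,1)\sm Z$ with $a<b$. For small $\e$ all triangles meeting $\overline A_{a,b}$ are regular. Testing \eqref{eq:contra} with a radial cut-off, we see that the integer $\mu_w(B_t)$ equals $d$ for $t\in[a,b]$. Let $\xi:=d\,x^\perp/|x|^2$. Then $j\cdot\xi$ and $|\xi|^2$ have the same integral over $A_{a,b}$, so \eqref{eq:point} gives
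\[
\int_{A_{a,b}}e_\e\dx\ge2\sqrt3\pi\log\frac ba+\int_{A_{a,b}}|j-\xi|^2\dx-o(1).
\]
Fix $t_0\in(0,1)$ with $Z\cap(0,t_0]=\emptyset$. Exhausting $(t,1)\sm Z$ by such intervals, we obtain
\begin{equation}\label{eq:outer}
F_\e(u,A_{t,1})\ge2\sqrt3\pi\log\frac1t+\int_{A_{2t,t_0}}|j-\xi|^2\dx-o(1)\qquad\text{for every }t\in(0,t_0/2).
\end{equation}
On the other hand, \eqref{eq:rough2} in $B_t$ and \eqref{eq:contra} give $F_\e(u,A_{t,1})\le2\sqrt3\pi\log(1/t)+C$ for small $\e$. Thus $\limsup_\e\int_{A_{2t,t_0}}|j-\xi|^2\dx\le C$, with $C$ independent of $t$. Given $\lambda\in(0,1)$, the pigeonhole principle provides $t<t_0/2$ and a subsequence for which
\[
\int_{A}|j-\xi|^2\dx\le\lambda^2,\qquad A:=A_{t/4,t}.
\]

\underline{Step 2}. (Gluing) In $A$ the sign $s$ is a constant $\sigma$, and $\tilde w=(x/|x|)^de^{i\psi}$ with $\psi$ single-valued and $\nabla\psi=j-\xi$. Also $F_\e(u,A)\le C\int_A|j|^2\dx\le C$. After a rotation of the spins, we may assume that $\psi$ has mean zero. Let $\psi_1:=\zeta(3|x|/t)\psi$. Define $u':=u$ in $\overline B_{t/4}$, $u':=ue^{-i\psi_1}$ in $A$, and $u':=\omega^\sigma(x/|x|)^d$ elsewhere. After rescaling, $u'$ is a competitor for $I(t/\e)$.

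On each triangle, $\nabla\psi$ is constant up to $C_t\e$. Together with Poincar\'e's inequality this gives
\[
\sum_{T\subset A}(\osc_T\psi_1)^2\le C\int_A\big(|\nabla\psi|^2+t^{-2}\psi^2\big)\dx+o(1)\le C\lambda^2+o(1).
\]
By \eqref{eq:product} and the Cauchy--Schwarz inequality, $I(t/\e)\le F_\e(u',B_t)\le F_\e(u,B_t)+C\lambda+o(1)$. Adding \eqref{eq:outer} and using Lemma~\ref{lem:gamma}, we get $F_\e(u,B_1)\ge2\sqrt3\pi|\log\e|+\gamma-C\lambda-o(1)$. For small $\lambda$ this contradicts \eqref{eq:contra}.
\end{proof}

\section{The renormalized energy}

We collect estimates that are uniform in the number of vortices. Let $\mu$ be a configuration of $N$ vortices with separation $\rho\ge8\e$, and write $\Phi=\Phi_\mu$. We set
\[
\ell:=\frac\rho{\sqrt N},\qquad\tau:=\frac{\e N}\rho\ge\frac\e\ell,\qquad V:=\bigcup_hB_\rho(x_h),\qquad D_r:=\Omega\sm\bigcup_h\overline B_r(x_h),
\]
and we introduce the majorants
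\[
g:=\sum_h|x-x_h|^{-1}+\ell^{-1}\mathbf 1_V,\qquad g_2:=\sum_h|x-x_h|^{-2}.
\]

\begin{lemma}\label{lem:pot}
Let $r=\lambda\ell$ with $0<\lambda\le1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $g\le C/r$ in $D_r$, and
\begin{align*}
\e^2\int_{D_r}g^4\dx&\le C_\lambda N\tau^2,&\e^2\|g\|^3_{L^6(D_r)}&\le C_\lambda\tau^2,\\
\e\int_{D_r}g\,g_2\dx&\le C_\lambda N\tau,&\int_{S_\e}g^2\dx&\le CN\tau.
\end{align*}
\item We have $|\nabla\Phi|\le Cg$ and $|\nabla^2\Phi|\le Cg_2$ in $\Omega$, and $|\nabla H_h|+\rho|\nabla^2H_h|\le C/\ell$ in $B_{2\rho}(x_h)$.
\item The principal value defining $\Lambda(\mu)$ exists, and for $t\le\rho$
\[
\Big|\mathrm{p.v.}\!\int_{B_t(x_h)}Q(j_\mu)\dx\Big|\le Ct^2\big(t^{-1}+\ell^{-1}\big)^3 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|x-x_h|\ge\rho$, then $|x-x_h|^{-1}$ is at most twice the mean of $|x-\cdot|^{-1}$ over $B_\rho(x_h)$. Hence
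\[
g\le\sum_h\frac{\mathbf 1_{B_\rho(x_h)}}{|x-x_h|}+\frac{\mathbf 1_V}\ell+\frac C{\rho^2}\,|\cdot|^{-1}*\mathbf 1_V,\qquad|V|=\pi N\rho^2 .
\]
The $L^q$ norm of the convolution is at most $C|V|^{1/2+1/q}$. This follows from the Hardy--Littlewood--Sobolev inequality for $q=4,6$, and from rearrangement for $q=\infty$. The first two terms are estimated directly, using $\ell\le\rho$. We obtain $g\le C/r$ in $D_r$ and
\[
\int_{D_r}g^q\dx\le C_\lambda N\rho^2\ell^{-q},\qquad q=4,6,
\]
which gives the first two integral bounds. The third follows from $\|g\|_{L^4(D_r)}\le C_\lambda N^{3/4}\rho^{-1/2}$ and $\|g_2\|_{L^{4/3}(D_r)}\le CNr^{-1/2}=C_\lambda N^{5/4}\rho^{-1/2}$. Finally, $|S_\e\cap B_t(x_h)|\le C\e t$, and this set is empty for $t\le3\rho$. So $\int_{S_\e}|x-x_h|^{-2}\dx\le C\e/\rho$, and Minkowski's inequality gives the last bound.

(b) A Riemann map $f$ from $\Omega$ to the disc extends to a smooth diffeomorphism of the closures. The Green function is $\log|f(x)-f(y)|-\log|1-\overline{f(y)}f(x)|$, and $|1-\overline{f(y)}f(x)|\ge|f(x)-f(y)|\ge|x-y|/C$. This gives the bounds on $\Phi$. The function $H_h$ is harmonic in $B_{4\rho}(x_h)$, and $|\nabla H_h|\le C/\ell$ on $\de B_{3\rho}(x_h)$ by (a). We conclude by the maximum principle and interior estimates.

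(c) Away from the vortices, $Q(j_\mu)$ is the real part of the holomorphic function $(j_{\mu,1}-ij_{\mu,2})^3$. Its mean over $\de B_t(x_h)$ is therefore independent of $t\in(0,\rho]$, and we bound this mean by (b).
\end{proof}

Given radii $r_h\le\rho$, we define the \emph{truncated potential}
\[
\Phi^*:=d_h\log r_h+H_h\ \text{ in }B_{r_h}(x_h),\qquad\Phi^*:=\Phi\ \text{ elsewhere}.
\]
Then $\Delta\Phi^*=2\pi\mu^*$, where $\mu^*$ spreads each charge $d_h$ uniformly over $\de B_{r_h}(x_h)$. Let $\Psi$ be Lipschitz, zero on $\de\Omega$, and harmonic in each $B_{r_h}(x_h)$. By the mean value property, $\int\nabla\Phi^*\cdot\nabla\Psi\dx=-2\pi\langle\mu,\Psi\rangle$. This applies in particular to $\Psi=\Phi^*$, and therefore
\begin{gather}
\sqrt3\int_\Omega|\nabla\Phi^*|^2\dx=W(\mu)+2\sqrt3\pi\sum_h\log\frac1{r_h},\label{eq:W}\\
-4\pi\langle\mu,\Psi\rangle-\int_\Omega|\nabla\Psi|^2\dx=\int_\Omega|\nabla\Phi^*|^2\dx-\int_\Omega|\nabla(\Psi-\Phi^*)|^2\dx.\label{eq:square}
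\end{gather}

\section{Proof of Theorem~\ref{thm:main}-{\normalfont\em i)}}

We drop the index $\e$ from $u_\e$, $\mu_\e$, $N_\e$, $\rho_\e$, and write $n=n(u)$ and $\sigma=\sigma(u)$. By \eqref{eq:hyp}, $\tau\to0$. We fix $\eta>0$ and $\lambda\in(0,\frac14)$, and take $\delta$ from Proposition~\ref{prop:core}. The terms $o(\cdot)$ below may depend on $\eta$ and $\lambda$.

\underline{Step 1}. (The test function) Let $\alpha:=\|\mu(u)-\mu\|_\Omega$ and $\alpha_h:=\|\mu(u)-\mu\|_{B_\rho(x_h)}$, so that $\sum_h\alpha_h\le\alpha=o(\rho)$. We choose
\[
r_h:=\max\{\lambda\ell,\ \alpha_h/\delta\},\qquad B^h:=B_{r_h}(x_h).
\]
For small $\e$ we have $2r_h\le\rho$, and both Lemma~\ref{lem:rough} and Proposition~\ref{prop:core} apply in every $B^h$. Moreover,
\begin{equation}\label{eq:radii}
\sum_h\frac{r_h^2}{\ell^2}\le\lambda^2N+\frac{\alpha^2N}{\delta^2\rho^2}=\lambda^2N+o(N).
\end{equation}
With $\Phi^*$ truncated at the radii $r_h$, we set
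\[
\Psi:=\zeta_\e\Phi^*-\sum_h\big(1-\zeta(|x-x_h|/r_h)\big)\big(H_h-H_h(x_h)\big),\qquad\xi:=\nabla^\perp\Psi .
\]
Then $\Psi$ is constant in each $B^h$ and vanishes outside $\Omega_\e$. It equals $\Phi$ outside $S_\e\cup\bigcup_hB_{2r_h}(x_h)$. In $B_{2r_h}(x_h)$ we have $|\nabla(\Psi-\Phi^*)|\le C/\ell$. In $S_\e$, integration along the normal gives $|\Phi|\le C\e g$, so $|\nabla(\Psi-\Phi^*)|\le Cg$ there. By Lemma~\ref{lem:pot} and \eqref{eq:radii},
\begin{equation}\label{eq:xi}
|\xi|\le Cg\,\mathbf 1_{D_{\lambda\ell}}\le\frac C{\lambda\ell},\qquad\int_\Omega|\nabla(\Psi-\Phi^*)|^2\dx\le C\lambda^2N+o(N).
\end{equation}

\underline{Step 2}. (Energy outside the balls) We estimate the terms in \eqref{eq:dual}. First, $\e\|\xi\|_\infty\le C_\lambda\tau\to0$ and $\e^2\int|\xi|^4\dx=o(N)$. Next, $|\langle\mu(u)-\mu,\Psi\rangle|\le C_\lambda\alpha/\ell=o(\sqrt N)$. So \eqref{eq:W}, \eqref{eq:square}, and \eqref{eq:xi} give
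\[
-\sqrt3\Big(4\pi\langle\mu(u),\Psi\rangle+\int|\xi|^2\dx\Big)\ge W(\mu)+2\sqrt3\pi\sum_h\log\frac1{r_h}-C\lambda^2N-o(N).
\]
In the cubic term we replace $s$ by $\sigma$. By \eqref{eq:iso} and Lemma~\ref{lem:pot}(a), the error is at most
\[
C\e\,|\{s\ne\sigma\}\cap\Omega_\e|^{1/2}\|\xi\|_{L^6}^3\le C\e^2\|\xi\|^3_{L^6}\,n\le C_\lambda\tau^2n.
\]
Moreover, Lemma~\ref{lem:pot}, \eqref{eq:radii}, and the bound $\e(r_h^{-1}+\ell^{-1})\le C_\lambda\tau$ give
\[
\e\Big|\frac12\int Q(\xi)\dx-\Lambda(\mu)\Big|\le C\e\sum_hr_h^2\big(r_h^{-1}+\ell^{-1}\big)^3+C\e\int_{S_\e}g^3\dx=o(N).
\]
Altogether,
\begin{equation}\label{eq:out}
\int_{G\cap\Omega_\e\sm\bigcup_hB^h}e_\e\dx\ge W(\mu)+\sigma\e\Lambda(\mu)+2\sqrt3\pi\sum_h\log\frac1{r_h}-C\lambda^2N-o(N+n).
\end{equation}

\underline{Step 3}. (Conclusion) Let $n_h$ be the number of excited triangles in $B^h$, so that $\sum_hn_h\le n$. We combine \eqref{eq:count}, \eqref{eq:out}, and \eqref{eq:rough1} in each $B^h$. Since $C\log(2+n_h)\le\frac{\delta_0}2n_h+C'$, for small $\e$ we obtain
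\[
F_\e(u)\ge\E^\sigma_\e(\mu)-CN+\tfrac{\delta_0}4\,n .
\]
We may assume that $F_\e(u)\le\E_\e^\sigma(\mu)$, as otherwise there is nothing to prove. Then $n\le CN$. Adding to \eqref{eq:out} the bounds of Proposition~\ref{prop:core} for $F_\e(u,B^h)$, we find
\[
F_\e(u)\ge\E^\sigma_\e(\mu)-(\eta+C\lambda^2)N-o(N).
\]
Since $\eta$ and $\lambda$ are arbitrary, the proof is complete.\qed

\section{Proof of Theorem~\ref{thm:main}-{\normalfont\em ii)} and of Corollary~\ref{cor:first}}

Since $\Omega$ is simply connected, there is a smooth map $v_\mu\colon\overline\Omega\sm\{x_1,\dots,x_N\}\to\S^1$ with $v_\mu\times\nabla v_\mu=j_\mu$. We sample it on the lattice and insert optimal cores. For later use we assume only that $\e/\ell$ is small, and not that $\tau$ is.

\begin{proposition}\label{prop:upper}
For every $\eta>0$ there is $C_\eta$ with the following property. If $C_\eta\e\le\ell$ and $\sigma=\pm1$, then there is a spin field $u=\omega^\sigma v$ such that:
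\begin{enumerate}[label={\rm(\arabic*)}]
\item $|F_\e(u)-\E^\sigma_\e(\mu)|\le\eta N+C_\eta N(\tau+\tau^2)$;
\item $\|\mu(u)-\mu\|_\Omega\le C_\eta\e N$, and $s=\sigma$ on all but $C_\eta N$ triangles contained in $\Omega$;
\item $v=v_\mu$ on $\L_\e\cap D_{\ell/2}$, and $\osc_Tv\le C_\eta\e/(\e+\dist(T,x_h))$ if $T$ meets $\overline B_\ell(x_h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda\in(0,\frac14)$ be small, let $R$ be large, set $r:=\lambda\ell$, and assume $R\e\le\lambda r$. Choose $y_h\in\L_\e$ with $\omega(y_h)=1$ and $|y_h-x_h|\le\e$. Near $x_h$, the map $v_\mu$ is $((x-x_h)/|x-x_h|)^{d_h}$ times a factor whose phase has gradient $\nabla^\perp H_h$. By Lemma~\ref{lem:pot}(b) and $\e\le\lambda r$, in $A_{r,3r}(x_h)$ we can therefore write
\[
v_\mu=c_h\Big(\frac{x-y_h}{|x-y_h|}\Big)^{d_h}e^{i\psi_h},\qquad c_h\in\S^1,\qquad|\psi_h|+r|\nabla\psi_h|+r^2|\nabla^2\psi_h|\le C\lambda .
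\]
In $B_{3r}(x_h)$ we define $\hat v$ by the same formula with $\zeta(|x-x_h|/r)\psi_h$ in place of $\psi_h$. Elsewhere we set $\hat v:=v_\mu$. In each core $B_{R\e}(y_h)$, let $u$ be a rescaled minimizer for $I(R)$ with boundary datum $\omega^\sigma\hat v$. At the other lattice points of $\Omega$, let $u:=\omega^\sigma\hat v$. Outside $\Omega$ it is arbitrary. Property (3) follows from Lemma~\ref{lem:pot}(b).

Each core has energy $I(R)$. On the union $Y$ of the remaining triangles of $\Omega$ we use \eqref{eq:sample}. In $Y\cap B_{2r}(x_h)$, with $t=|x-y_h|$, we can take $M_1=C/t$ and $M_2=C/t^2$. Thus $e_\e=\sqrt3t^{-2}+O(\e t^{-3}+\lambda r^{-2})$ there, and
\[
\int_{Y\cap B_{2r}(x_h)}e_\e\dx=2\sqrt3\pi\log\frac{2r}{R\e}+O(\lambda+R^{-1}).
\]
In $Y\cap D_{2r}$, which contains $D_{2r}\sm S_\e$, we can take $M_1=Cg(x)$ and $M_2=Cg_2(x)$. Lemma~\ref{lem:pot}(a) gives
\[
\Big|\int_{Y\cap D_{2r}}e_\e\dx-\int_{D_{2r}}\Big(\sqrt3|j_\mu|^2+\frac{\sigma\e}2Q(j_\mu)\Big)\dx\Big|\le C_\lambda N(\tau+\tau^2).
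\]
By \eqref{eq:W} with $r_h=2r$ and by Lemma~\ref{lem:pot}(b),(c), the second integral equals
\[
W(\mu)+2\sqrt3\pi N\log\frac1{2r}+\sigma\e\Lambda(\mu)+O(\lambda N).
\]
We sum these contributions and choose $\lambda$ and $R$ so that $C(\lambda+R^{-1})+|I(R)-2\sqrt3\pi\log R-\gamma|\le\eta$. This proves (1).

On $Y$ we have $\e M_1\le C/R$. For large $R$, the triangles of $Y$ are therefore not excited and have sign $\sigma$. So $\mu(u)$ is carried by the balls $B_{(R+3)\e}(y_h)$. On their boundaries $\tilde w$ is uniformly close to $\hat v$, so they have total charge $d_h$. Each of them carries mass at most $CR^2$. Hence $\|\mu(u)-\mu\|_\Omega\le CR^3\e N$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}-ii)]
Since $\e/\ell\le\tau\to0$ and $\e N=\tau\rho$, it suffices to apply Proposition~\ref{prop:upper} with $\eta=\eta_\e\to0$ so slowly that $C_{\eta_\e}\tau\to0$.
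\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
Parts ii) and iii) follow from Theorem~\ref{thm:main} with $\mu_\e=\mu$, together with \eqref{eq:iso}. In i), the convergence and the bound $|\mu|(\Omega)\le M$ come from Proposition~\ref{prop:compact}.

Suppose that $\mu=\sum_hd_h\delta_{x_h}$ with $d_h\in\Z\sm\{0\}$ and $\sum_h|d_h|=M$. Let $\rho$ be the separation of the points, let $0<r<\rho$, and set
\[
\Psi:=\sum_hd_h\log\min\big\{\max\{|x-x_h|,r\}/\rho,\,1\big\}.
\]
We use \eqref{eq:rough2} in the balls $B_r(x_h)$ and \eqref{eq:dual} outside them. Since $\e\,n(u_\e)\to0$,
\[
F_\e(u_\e)\ge2\sqrt3\pi\Big(M\log\frac r\e+\sum_hd_h^2\log\frac\rho r\Big)-C-o(1),
\]
with $C$ independent of $r$. Letting $\e\to0$ and then $r\to0$ gives $\sum_hd_h^2\le M$. Hence $|d_h|=1$ for all $h$.
\end{proof}

\section{Superposition of vortices and chirality transitions}

In the next two lemmas we assume \eqref{eq:even} and write $N=N_\e$. Then $\ell$ is comparable to $1/N$, $\e/\ell\to0$, and $\tau^2\le C\e^2N^3$. Let $\Phi^*$ be the potential of $\mu_\e$ truncated at the radii $r_h=\ell$. Let $u_\e^\sigma$ be given by Proposition~\ref{prop:upper} with $\eta=1$, so that
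\begin{equation}\label{eq:u0}
F_\e(u^\sigma_\e)=2\sqrt3\pi N|\log\e|+W(\mu_\e)+\sigma\e\Lambda(\mu_\e)+O(N+\e^2N^4).
\end{equation}

\begin{lemma}\label{lem:mean}
The fields $\nabla^\perp\Phi^*/N$ are uniformly bounded and converge to $j_m$ in $L^2(\Omega)$. Moreover,
\[
\frac{W(\mu_\e)}{N^2}\to4\sqrt3\pi^2\|m\|^2_{H^{-1}},\qquad\frac{\Lambda(\mu_\e)}{N^3}\to\frac12\int_\Omega Q(j_m)\dx .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pot}, $|\nabla\Phi^*|\le CN$. Since $\mu^*/N\wsto m$, it follows that $\Phi^*/N\to\Phi_m$ uniformly and weakly in $H^1_0$. Then
\[
\frac1{N^2}\int|\nabla\Phi^*|^2\dx=-\frac{2\pi}{N^2}\langle\mu_\e,\Phi^*\rangle\to-2\pi\int m\Phi_m\dx=\int|\nabla\Phi_m|^2\dx=4\pi^2\|m\|^2_{H^{-1}},
\]
so the convergence is strong. The limit of $W$ follows from \eqref{eq:W}. For $\Lambda$, the balls $B_\ell(x_h)$ have vanishing total area and contribute $O(N^2)$ by Lemma~\ref{lem:pot}(c).
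\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Write $u^{1}_\e=\omega v_\e$. Let $z_\e$ be arbitrary spin fields and $K_\e:=\e^{-1}+\e N^3+F_\e(z_\e)$. Then
\begin{gather}
\Big|F_\e(z_\e v_\e)-F_\e(z_\e)-W(\mu_\e)-\frac{\e N^3}2\int_\Omega\chi(z_\e)Q(j_m)\dx\Big|\le CN\|\mu(z_\e)\|_\Omega+o(K_\e),\label{eq:split}\\
\|\mu(z_\e v_\e)-\mu(z_\e)-\mu_\e\|_\Omega\le C\e K_\e,\qquad\|\chi(z_\e v_\e)-\chi(z_\e)\|_{L^1(\Omega)}\to0.\label{eq:add}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $\e$ from $z$, $v$, $K$. By Young's inequality, $K\ge\e^{-1/3}N$. We will repeatedly use that
\begin{equation}\label{eq:small}
\e N\to0,\qquad N|\log\e|+\e^2N^4=o(K).
\end{equation}

\underline{Step 1}. (Vorticity and chirality) Call a triangle $T\subset\Omega$ \emph{central} if it meets some $\overline B_\ell(x_h)$. The central triangles have total area at most $C/N$. By Proposition~\ref{prop:upper}(3) and Lemma~\ref{lem:pot},
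\begin{equation}\label{eq:osc}
\sum_{T\text{ central}}(\osc_Tv)^2\le CN|\log\e|,\qquad\osc_Tv\le C\e N\ \text{ for all other }T\subset\Omega .
\end{equation}
With \eqref{eq:product}, this gives the second claim in \eqref{eq:add}.

Suppose that $F_\e(z,T')+\osc_{T'}v$ is below a small universal constant for all $T'\subset T^*$. Then $T$ is regular for $zv$, $z$, and $\omega v$, with signs $s$, $s$, and $1$. Consequently $j(zv)=j(z)+j(\omega v)$ on $T$. By \eqref{eq:osc}, the assumption fails for at most $CK$ triangles meeting $\Omega_\e$. The first claim in \eqref{eq:add} now follows from Remark~\ref{rem:flat} and Proposition~\ref{prop:upper}(2).

\underline{Step 2}. (Exceptional triangles) Set $\Delta_T:=F_\e(zv,T)-F_\e(z,T)-F_\e(\omega v,T)$. Call $T\subset\Omega$ \emph{exceptional} if it is central, meets $S_\e$, or is irregular for $z$. At most $CK$ exceptional triangles are not central. By \eqref{eq:small} and \eqref{eq:osc}, the sum of $(\osc_Tv)^2$ over the exceptional triangles is $o(K)$. By \eqref{eq:product} and the Cauchy--Schwarz inequality, so is the sum of $|\Delta_T|$. The union $Y$ of the other triangles of $\Omega$ satisfies $|\Omega\sm Y|\le C(N^{-1}+\e^2K)$, whence
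\begin{equation}\label{eq:Y}
N^2|\Omega\sm Y|=o(K).
\end{equation}

\underline{Step 3}. (The other triangles) Let $s$ and $j$ be the sign and the current of $z$. On $T\subset Y$, let $j_0$ be the gradient of the affine interpolation of a phase of $v_{\mu_\e}$, and put $p=\e j$ and $q=\e j_0$. By \eqref{eq:f}, $\Delta_T=f_s(p+q)-f_s(p)-f_1(q)$. We have $f_s(0)=0$ and $\nabla^2f_s(y)=\frac32\mathrm{Id}+O(|y|)$. Together with \eqref{eq:taylor}, this gives
\[
\Delta_T=\tfrac32\,p\cdot q+\tfrac{\sqrt3}8(s-1)Q(q)+O\big(|p|^2|q|+|p||q|^2+|q|^4\big).
\]
Here $\sum_T|p|^2\le CK$, $|q|\le C\e N$, and $\sum_T|q|^4\le C\e^2N^4$. So the errors add up to $o(K)$, and
\begin{equation}\label{eq:sum}
F_\e(zv)-F_\e(z)-F_\e(\omega v)=2\sqrt3\int_Yj\cdot j_0\dx+\frac\e2\int_Y(s-1)Q(j_0)\dx+o(K).
\end{equation}

Let $\xi:=\nabla^\perp(\zeta_\e\Phi^*)$. Then $|\xi|\le CN$ and $\xi=j_{\mu_\e}$ on $Y$, so
\[
\|j_0-\xi\|_{L^2(Y)}\le C\e\|g_2\|_{L^2(D_\ell)}\le C\e N/\ell\le C\e N^2 .
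\]
Treating separately the regular and the irregular triangles outside $Y$, we get
\[
\Big|\int_Yj\cdot j_0\dx-\int_\Omega j\cdot\xi\dx\Big|\le C\sqrt K\big(\e N^2+N|\Omega\sm Y|^{1/2}\big)+C\e NK=o(K).
\]
By \eqref{eq:curl}, $|\int_\Omega j\cdot\xi\dx|\le CN\|\mu(z)\|_\Omega$.

Finally, $j_0/N$ is bounded, and $\|j_0/N-j_m\|_{L^2(Y)}\to0$ by Lemma~\ref{lem:mean}. By \eqref{eq:iso} and \eqref{eq:Y}, the cubic term in \eqref{eq:sum} differs from $\frac12\e N^3\int_\Omega(\chi(z)-1)Q(j_m)\dx$ by at most
\[
C\e N^3\big(o(1)+|\Omega\sm Y|+\e^2K\big)=o(K).
\]
By \eqref{eq:u0} and Lemma~\ref{lem:mean}, $F_\e(\omega v)=W(\mu_\e)+\frac12\e N^3\int_\Omega Q(j_m)\dx+o(K)$. Inserting these estimates into \eqref{eq:sum} proves \eqref{eq:split}.
\end{proof}

To use \eqref{eq:split} we need walls with little vorticity. The usual construction from the cell formula provides them.

\begin{lemma}\label{lem:wall}
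Let $(\e\kappa_\e)^{-1}\to\beta<\infty$ and $P_\beta(\chi)<\infty$. Then there are spin fields $z_\e$ with $\chi(z_\e)\wsto\chi$, $\limsup_\e F_\e(z_\e)/\kappa_\e\le P_\beta(\chi)$, and $\|\mu(z_\e)\|_\Omega\le|\log\e|$.
\end{lemma}

\begin{proof}
Consider the functions equal to $1$ on a polygonal set $\Pi$ and to $-1$ outside, where $\H^1(\de\Pi\cap\de\Omega)=0$. They are weakly* dense in $L^\infty(\Omega;[-1,1])$. By Reshetnyak's continuity theorem they are also dense in energy in $BV(\Omega;\{-1,1\})$. By a diagonal argument we may thus assume that $\chi$ has this form.

Fix a large $L$. Along each side of $\Pi$, with inner normal $\nu$, we place disjoint translates of $\e\Sigma^\nu_L$ with gaps of order $\e$. We center them at points of $\{\omega=1\}$ within $\e$ of the side, and stop at distance $C_\Pi L\e$ from the corners. In each square, let $z_\e$ be the rescaled minimizer of the problem in Theorem~\ref{thm:surface}. Elsewhere let $z_\e:=\omega^\chi$. Apart from the triangles contained in the squares, only $C$ triangles per gap and $C_\Pi L$ per corner carry energy. Hence
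\[
\limsup_{L\to\infty}\limsup_{\e\to0}\e F_\e(z_\e)\le\int_{\de\Pi\cap\Omega}\varphi(\nu)\dH .
\]
On all but $C_\Pi L/\e$ triangles we have $\chi(z_\e)=\chi$ and $j(z_\e)=0$. So $\|\mu(z_\e)\|_\Omega\le C_\Pi L$ by Remark~\ref{rem:flat}. It remains to let $L=L_\e\to\infty$ slowly.
\end{proof}

\section{Proof of Theorems~\ref{thm:walls} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Let $(u_\e)$ be admissible. We apply Lemma~\ref{lem:split} to $z_\e:=u_\e v_\e^{-1}$, for which $K_\e=\kappa_\e+F_\e(z_\e)$. By \eqref{eq:add}, $N\|\mu(z_\e)\|_\Omega\le o(\kappa_\e)+C\e NK_\e=o(K_\e)$. Therefore \eqref{eq:split} becomes
\begin{equation}\label{eq:G}
\mathcal G_\e(u_\e)=(1+o(1))\frac{F_\e(z_\e)}{\kappa_\e}+\frac{1-\beta}2\int_\Omega\chi(z_\e)Q(j_m)\dx+o(1).
\end{equation}
Moreover, $\chi(u_\e)-\chi(z_\e)\to0$ in $L^1(\Omega)$. If $\beta=0$, this proves ii). If $\beta>0$, an upper bound on $\mathcal G_\e(u_\e)$ gives $\e F_\e(z_\e)\le C$, and i) and ii) follow from Theorem~\ref{thm:surface}.

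For iii), take $z_\e$ from Lemma~\ref{lem:wall} and set $u_\e:=z_\e v_\e$. Then $K_\e\le C\kappa_\e$, and $(u_\e)$ is admissible by \eqref{eq:add} and \eqref{eq:small}. We conclude by \eqref{eq:G}.
\end{proof}

\begin{remark}\label{rem:sign}
If $m\ne0$, then $\Phi_m\in C^1(\overline\Omega)$ is nonzero and vanishes on $\de\Omega$. For every small $p\in\R^2$, the function $\Phi_m(x)-p\cdot x$ thus has an interior extremum. So $j_m$ takes all values near $0$, and $Q(j_m)$ changes sign. Consequently some $\chi\in BV(\Omega;\{-1,1\})$ satisfies $\int\chi Q(j_m)\dx<-|\int Q(j_m)\dx|$. For small $\beta$ we then have $\mathcal G(\chi)<\min\{\mathcal G(1),\mathcal G(-1)\}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Note that $\e^2\kappa_\e\to0$ and $N_\e^2/\kappa_\e\to1-\theta$. If $\theta>0$, then $N_\e\le C|\log\e|$ and $\beta=\infty$.

\underline{Step 1}. (Compactness) Let $F_\e(u_\e)\le C\kappa_\e$, so that $n(u_\e)\le C\kappa_\e$. Along a subsequence, $\kappa_\e^{-1/2}j\,\mathbf 1_{G\cap\Omega_\e}$ converges weakly in $L^2$ to some field $J$. Also $|\Omega\sm G\cap\Omega_\e|\to0$ and $\int_{\Omega_\e\sm G}|j|\dx\le C\e\kappa_\e=o(\sqrt{\kappa_\e})$. If $\theta<1$, then \eqref{eq:curl} shows that $\mu(u_\e)/N_\e\to\mu$ in $\mathcal D'(\Omega)$, where $\curl J=2\pi\sqrt{1-\theta}\,\mu$. In particular,
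\begin{equation}\label{eq:H}
\int_\Omega|J|^2\dx\ge4\pi^2(1-\theta)\|\mu\|^2_{H^{-1}}.
\end{equation}
If $\theta>0$, Proposition~\ref{prop:compact} gives flat convergence. For the chirality we use weak* compactness if $\beta=0$, and Theorem~\ref{thm:surface} if $0<\beta<\infty$. If $\beta=\infty$, then $\e\,n(u_\e)\to0$. By \eqref{eq:iso}, a subsequence of $\chi(u_\e)$ then tends to $1$ or to $-1$ in $L^1(\Omega)$.

\underline{Step 2}. (Lower bound) We may assume that $F_\e(u_\e)/\kappa_\e$ has a finite limit and that Step 1 applies. Let $U\subset\Omega$ be open, and let $Z_\e$ be any sets with $|Z_\e|\to0$. We integrate \eqref{eq:point} over $U\cap G\cap\Omega_\e\sm Z_\e$ with $\xi=\sqrt{\kappa_\e}X$, where $X$ is a bounded field. Letting $\e\to0$ and then $X\to J$ in $L^2$, we obtain
\begin{equation}\label{eq:bulk}
\liminf_{\e\to0}\frac1{\kappa_\e}\int_{U\cap\Omega_\e\sm Z_\e}e_\e\dx\ge\sqrt3\int_U|J|^2\dx .
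\end{equation}
If $\beta\in\{0,\infty\}$, then $P_\beta(\chi)=0$, and ii) follows from \eqref{eq:H} and \eqref{eq:bulk}. Here, when $\theta>0$, we take $Z_\e$ from Proposition~\ref{prop:compact} and add the energy in $Z_\e$.

If $0<\beta<\infty$, then $\theta=0$. Let $\mathfrak m$ be a weak* limit of the measures $\kappa_\e^{-1}e_\e\mathbf 1_{\Omega_\e}\dx$. Applying \eqref{eq:bulk} and Theorem~\ref{thm:surface} in balls and differentiating, we see that $\mathfrak m$ dominates both $\sqrt3|J|^2\dx$ and $\beta\varphi(\nu_\chi)\H^1|_{J_\chi}$. These measures are mutually singular, so $\mathfrak m$ dominates their sum. With \eqref{eq:H}, this proves ii).

\underline{Step 3}. (Upper bound) By a diagonal argument it suffices to treat $\mu\in C_c^\infty(\Omega)\sm\{0\}$. Indeed, such functions are dense in energy for the flat norm. This is standard if $\theta\in\{0,1\}$. If $0<\theta<1$, the measures $\zeta_{1/k}\mu$ have mass at most $|\mu|(\Omega)$ and converge to $\mu$ weakly in $H^{-1}$, by Hardy's inequality. We then take strongly convergent convex combinations and mollify.

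Divide the plane into squares $\Sigma$ of side $N_\e^{-1/4}$. In each of them we place $\lfloor N_\e|\int_\Sigma\mu\dx|\rfloor\le C\sqrt{N_\e}$ charges with the sign of $\int_\Sigma\mu\dx$, on a regular grid in the concentric square of half the side. The resulting configurations $\mu_\e$ have $(\|\mu\|_{L^1}+o(1))N_\e$ vortices and are evenly spread with density $\mu/\|\mu\|_{L^1}$. In particular, $\|\mu_\e/N_\e-\mu\|_\Omega\to0$. By Lemma~\ref{lem:mean},
\[
W(\mu_\e)/N_\e^2\to4\sqrt3\pi^2\|\mu\|_{H^{-1}}^2,\qquad\e\Lambda(\mu_\e)=o(N_\e^2).
\]

If $\beta=\infty$, then $\chi$ is a constant $\sigma$, and we take $u_\e:=u_\e^\sigma$. The claim follows from \eqref{eq:u0}, Proposition~\ref{prop:upper}(2), and \eqref{eq:iso}.

If $\beta<\infty$, then $\theta=0$ and $N_\e\ge\e^{-1/2}/C$. We take $u_\e:=z_\e v_\e$, with $z_\e$ from Lemma~\ref{lem:wall}. In Lemma~\ref{lem:split} we then have $K_\e\le C\kappa_\e$. It gives
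\[
F_\e(u_\e)=F_\e(z_\e)+W(\mu_\e)+o(\kappa_\e),\qquad\|\mu(u_\e)-\mu_\e\|_\Omega\le|\log\e|+C\e\kappa_\e=o(N_\e),
\]
and $\chi(u_\e)\wsto\chi$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} R.~Alicandro, M.~Cicalese, M.~Ponsiglione, Variational equivalence between Ginzburg--Landau, XY spin systems and screw dislocations energies, \emph{Indiana Univ. Math. J.} 60 (2011), 171--208.

\bibitem{ADGP} R.~Alicandro, L.~De Luca, A.~Garroni, M.~Ponsiglione, Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 269--330.

\bibitem{AP} R.~Alicandro, M.~Ponsiglione, Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach, \emph{J. Funct. Anal.} 266 (2014), 4890--4907.

\bibitem{BCKOs} A.~Bach, M.~Cicalese, L.~Kreutz, G.~Orlando, The antiferromagnetic XY model on the triangular lattice: chirality transitions at the surface scaling, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No.~149.

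\bibitem{BCKO} A.~Bach, M.~Cicalese, L.~Kreutz, G.~Orlando, The antiferromagnetic XY model on the triangular lattice: topological singularities, \emph{Indiana Univ. Math. J.} 71 (2022), 2411--2475; arXiv:2011.10445.

\bibitem{BG} A.~Bach, R.~Galleze, The antiferromagnetic XY-model on the layered triangular lattice: chirality transitions in a rigid regime and dimension reduction, preprint (2026), cvgmt paper 7834.

\bibitem{BBH} F.~Bethuel, H.~Brezis, F.~H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{DL} L.~De Luca, $\Gamma$-convergence analysis for discrete topological singularities: the anisotropic triangular lattice and the long range interaction energy, \emph{Asymptot. Anal.} 96 (2016), 185--221.

\bibitem{Jer} R.~L.~Jerrard, Lower bounds for generalized Ginzburg--Landau functionals, \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.

\bibitem{JS} R.~L.~Jerrard, H.~M.~Soner, Limiting behavior of the Ginzburg--Landau functional, \emph{J. Funct. Anal.} 192 (2002), 524--561.

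\bibitem{JSp} R.~L.~Jerrard, D.~Spirn, Refined Jacobian estimates and Gross--Pitaevsky vortex dynamics, \emph{Arch. Ration. Mech. Anal.} 190 (2008), 425--475.

\bibitem{KS} M.~Kurzke, D.~Spirn, Vortex liquids and the Ginzburg--Landau equation, \emph{Forum Math. Sigma} 2 (2014), e11.

\bibitem{LM} L.~Lassoued, P.~Mironescu, Ginzburg--Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999), 1--26.

\bibitem{LJNL} D.~H.~Lee, J.~D.~Joannopoulos, J.~W.~Negele, D.~P.~Landau, Discrete-symmetry breaking and novel critical phenomena in an antiferromagnetic planar (XY) model in two dimensions, \emph{Phys. Rev. Lett.} 52 (1984), 433--436.

\bibitem{MS} S.~Miyashita, H.~Shiba, Nature of the phase transition of the two-dimensional antiferromagnetic plane rotator model on the triangular lattice, \emph{J. Phys. Soc. Japan} 53 (1984), 1145--1154.

\bibitem{San} E.~Sandier, Lower bounds for the energy of unit vector fields and applications, \emph{J. Funct. Anal.} 152 (1998), 379--403.

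\bibitem{SS} E.~Sandier, S.~Serfaty, \emph{Vortices in the Magnetic Ginzburg--Landau Model}, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
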